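\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Je}{\mathfrak{J}_e}

\begin{document}
\title{The ideal envelope as a quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher and Kaneda proved that the triple envelope of an operator algebra
with a right contractive approximate identity is a left ideal of a
$C^*$-algebra. We give a short proof. The triple system generated by such an
algebra inside any $C^*$-algebra is already a left ideal, and the envelope is
the image of this ideal under a $*$-homomorphism.
\end{abstract}

\maketitle

\section{Introduction and notation}

Every operator algebra $A$ with a right contractive approximate identity
(r.c.a.i.) generates a smallest left ideal of a $C^*$-algebra, its
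\emph{left ideal envelope}. This is due to Blecher and Kaneda, whose main
theorem \cite[Theorem 2.3]{BK} turns Hamana's triple envelope $\T(A)$ into a
left ideal by means of an explicit map $\psi$. The result is used in
\cite{Bl,Kan}, where it is quoted from \cite{BK}. (For \cite{Bl} and
\cite{BK}, our numbering and comparisons refer to the arXiv versions.)

The proof in \cite{BK} takes place in the injective envelope of the Paulsen
system of $A$. It compares the Choi--Effros product there with the original
product, and checks the properties of $\psi$ one at a time, by iterated limits
and by approximation with words. It also uses the Hamana--Ruan theorem that a
surjective complete isometry between triple systems is a triple morphism.

In \S 2 we prove the theorem without any of these steps. We observe that the
triple system $Z$ generated by a concrete copy of $A$ is a left ideal of
$C^*(A)$, and that the canonical map $Z\to\T(A)$ followed by $\psi$ is the
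restriction of a $*$-homomorphism. The assertions of the theorem, and the
universal property \cite[Corollary 2.5]{BK}, are read off from this. In \S 3,
which is not needed for \S 2, we shorten the proof of the injective version
\cite[Theorem 2.4]{BK}. We do not treat the multiplier algebras studied in
\cite{BK}.

The ingredients are known, and we prove those that we use. Lemma
\ref{induced} is a standard fact from \cite{Ham}. The passage from
$ze_\alpha\to z$ to $ze_\alpha^*\to z$ is \cite[Lemma 2.9]{Bl}, and Lemma
\ref{ideal} is a concrete relative of Blecher's characterization of left
ideals as the operator algebras with r.c.a.i.\ which are triple systems
\cite{Bl}. The closest earlier argument is \cite[Proposition 2.10]{Bl}. There
a limit like \eqref{key} below shows that a triple morphism on a left ideal
extends to a $*$-homomorphism, provided that it is already multiplicative. Our
point is to take this limit for a triple morphism whose range has no product
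yet.

We turn to notation. Operator algebras and left ideals are norm closed, and
$XY$ denotes the closed span of the products $xy$ with $x\in X$, $y\in Y$. A
\emph{triple system} is a closed subspace $Z$ of a $C^*$-algebra with
$ZZ^*Z\subset Z$. In that case $ZZ^*$ is a $C^*$-algebra. The triple system
generated by a subspace $X$ is the closed span of the words
$x_1x_2^*x_3\cdots x_{2n}^*x_{2n+1}$ with $x_k\in X$. A \emph{triple morphism}
is a bounded linear map $\tau$ between triple systems with
$\tau(xy^*z)=\tau(x)\tau(y)^*\tau(z)$. (Boundedness is in fact automatic.)

\begin{lemma}\label{induced}
Let $\tau$ be a triple morphism from $Z$ onto $T$. There is a
$*$-homomorphism $\pi$ from $ZZ^*$ onto $TT^*$ such that
\[
\pi(zw^*)=\tau(z)\tau(w)^*,\qquad \pi(b)\tau(z)=\tau(bz)
\qquad (z,w\in Z,\ b\in ZZ^*).
\]
\end{lemma}

\begin{proof}
Consider finite sums $b=\sum_k z_kw_k^*$ and $c=\sum_k\tau(z_k)\tau(w_k)^*$.
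For $z\in Z$ we have $c\,\tau(z)=\tau(bz)$ and $c^*\tau(z)=\tau(b^*z)$, so
\[
(c^*c)^nc^*=\sum_k\tau\big((b^*b)^nw_k\big)\,\tau(z_k)^* .
\]
Hence $\|c\|^{2n+1}\le M\|b\|^{2n}$ with $M$ independent of $n$, and so
$\|c\|\le\|b\|$. Thus $b\mapsto c$ is a well defined linear contraction. It
preserves adjoints, and it preserves products because
$(zw^*)(xy^*)=(zw^*x)y^*$. Its continuous extension $\pi$ is a
$*$-homomorphism with dense range, hence is onto.
\end{proof}

\section{The ideal envelope}

A \emph{triple extension} of an operator space $X$ is a pair $(Z,\rho)$, where
$\rho$ is a linear complete isometry from $X$ into a triple system $Z$ which
is generated by $\rho(X)$. A \emph{triple envelope} is a triple extension
$(\T(X),i)$ such that every triple extension $(Z,\rho)$ admits a triple
morphism $\tau$ from $Z$ onto $\T(X)$ with $\tau\circ\rho=i$. Hamana
\cite{Ham} proved that every operator space has one; see also
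\cite[\S 8.3]{BLM}. These notions do not involve any product on $X$.

\begin{lemma}\label{ideal}
Let $A$ be a closed subalgebra of a $C^*$-algebra, and let $Z$ be the triple
system generated by $A$. If $\{e_\alpha\}$ is a r.c.a.i.\ for $A$, then
$ze_\alpha\to z$ and $ze_\alpha^*\to z$ for all $z\in Z$. Moreover
$ZZ^*=C^*(A)$, and $Z$ is a left ideal of $C^*(A)$.
\end{lemma}

\begin{proof}
Each word spanning $Z$ ends in an element of $A$, so $ze_\alpha\to z$. A
contraction $e$ satisfies $(1-e)^*(1-e)\le(1-e)+(1-e)^*$, whence
\[
\|z-ze^*\|^2=\|z(1-e)^*(1-e)z^*\|\le 2\,\|z-ze\|\,\|z\| .
\]
Thus $ze_\alpha^*\to z$, and in particular $Z\subset ZZ^*$. So $ZZ^*$ is a
$C^*$-subalgebra of $C^*(A)$ containing $A$, and must equal $C^*(A)$. The
inclusion $ZZ^*Z\subset Z$ now says that $Z$ is a left ideal.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.3]{BK}}]\label{main}
Let $(\T(A),i)$ be a triple envelope of an operator algebra $A$ with
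r.c.a.i.\ $\{e_\alpha\}$, and put $\E(A)=\T(A)\T(A)^*$. For every
$x\in\T(A)$ the norm limit
\[
\psi(x)=\lim_\alpha x\,i(e_\alpha)^*\in\E(A)
\]
exists, and does not depend on the r.c.a.i. Put $J=\psi(\T(A))$ and
$j=\psi\circ i$. Then:
\begin{enumerate}
\item $\psi(x)\psi(y)^*=xy^*$ for all $x,y\in\T(A)$, and $\psi$ is a complete
isometry;
\item $j$ is a homomorphism, $J$ is a left ideal of $\E(A)$, and
$JJ^*=\E(A)$;
\item $\psi$ is a triple morphism onto $J$, and $(J,j)$ is a triple envelope
of $A$;
\item $j$ takes every r.c.a.i.\ for $A$ to a r.c.a.i.\ for $J$.
\end{enumerate}
\end{theorem}

\begin{proof}
Regard $A$ as a subalgebra of a $C^*$-algebra, by any completely isometric
homomorphism, and let $Z$ be the triple system it generates. There is a triple
morphism $\tau$ from $Z$ onto $\T(A)$ extending $i$. Lemma \ref{induced} gives
a $*$-homomorphism $\pi$ from $ZZ^*=C^*(A)$ onto $\E(A)$, and by Lemma
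\ref{ideal},
\begin{equation}\label{key}
\tau(z)\,i(e_\alpha)^*=\pi(ze_\alpha^*)\longrightarrow\pi(z)\qquad(z\in Z).
\end{equation}
As $\tau$ is onto, $\psi$ is well defined and independent of $\{e_\alpha\}$,
and
\begin{equation}\label{factor}
\psi\circ\tau=\pi|_Z,\qquad j=\pi|_A,\qquad J=\pi(Z).
\end{equation}

(1) If $x=\tau(z)$ and $y=\tau(w)$, then
$\psi(x)\psi(y)^*=\pi(zw^*)=xy^*$. So for $X\in M_n(\T(A))$ the matrix
$Y=[\psi(X_{kl})]$ satisfies $YY^*=XX^*$, and $\|Y\|=\|X\|$. In particular $J$
is closed.

(2) The first two claims follow from \eqref{factor}, since $\pi$ is a
surjective homomorphism and $Z$ is a left ideal. The third follows from (1).

(3) By the definition of $\psi$ and by (1),
\[
\psi(xy^*u)=xy^*\psi(u)=\psi(x)\psi(y)^*\psi(u)\qquad(x,y,u\in\T(A)).
\]
Thus $\psi$ is a completely isometric triple isomorphism carrying $(\T(A),i)$
to $(J,j)$.

(4) If $\{f_\beta\}$ is a r.c.a.i.\ for $A$ and $z\in Z$, then
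$\pi(z)j(f_\beta)=\pi(zf_\beta)\to\pi(z)$ by Lemma \ref{ideal}.
\end{proof}

Following \cite{BK}, a \emph{left ideal extension} of $A$ is a triple
extension $(L,\rho)$ in which $L$ is a left ideal of a $C^*$-algebra and
$\rho$ is a homomorphism. The pair $(J,j)$ above is one. It is the
\emph{left ideal envelope}, and is written $(\Je(A),j)$.

\begin{corollary}[{\cite[Corollary 2.5]{BK}}]\label{universal}
Let $A$ be an operator algebra with r.c.a.i. For each left ideal extension
$(L,\rho)$ of $A$ there is a unique triple morphism $\sigma:L\to\Je(A)$ with
$\sigma\circ\rho=j$. It is a surjective completely contractive homomorphism,
and it induces a completely isometric algebra isomorphism
$L/\ker\sigma\cong\Je(A)$. If $(J',j')$ is another left ideal extension with
this universal property, then there is a completely isometric homomorphism
$\theta$ from $\Je(A)$ onto $J'$ with $\theta\circ j=j'$.
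\end{corollary}

\begin{proof}
Use the embedding $\rho$ in the proof of Theorem \ref{main}, so that $Z=L$.
The map $j$ does not depend on this choice. By \eqref{factor},
$\sigma=\pi|_L$ maps onto $\Je(A)$ and $\sigma\circ\rho=j$. Being a
restriction of a $*$-homomorphism, $\sigma$ is a completely contractive
homomorphism and a triple morphism. It is unique because $\rho(A)$ generates
$L$.

Let $\{u_\lambda\}$ be a positive contractive approximate identity for
$\ker\pi$, and let $[x_{kl}]\in M_n(L)$. The usual formula for the norm in a
quotient $C^*$-algebra gives
\[
\|[\sigma(x_{kl})]\|=\lim_\lambda\|[x_{kl}-u_\lambda x_{kl}]\| .
\]
Since $u_\lambda x_{kl}\in L\cap\ker\pi=\ker\sigma$, the induced complete
contraction on $L/\ker\sigma$ is a complete isometry.

Finally, the two universal properties give completely contractive
homomorphisms between $\Je(A)$ and $J'$ in both directions. Their composites
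are triple morphisms fixing the generators, so they are mutually inverse.
\end{proof}

(In \cite[Corollary 2.5]{BK} the quotient is misprinted with the two ideals
interchanged.)

\medskip

\noindent{\bf Remarks.} (1) By \eqref{factor}, every $C^*$-algebra generated
by a completely isometric homomorphic copy of $A$ maps onto $\E(A)$ by a
$*$-homomorphism extending $j$. So $(\E(A),j)$ is the $C^*$-envelope of $A$,
and $\Je(A)$ is the left ideal that $j(A)$ generates there.

(2) Hamana's existence theorem is needed only to know that Theorem \ref{main}
has an envelope to act on, just as in \cite{BK}. The proof uses the single map
$\tau$, and no minimality or rigidity. For the model of $\T(A)$ used in
\cite{BK} this map can be written down. That model lies in the range of a
unital completely positive projection $\Phi$ on $M_2(B(H))$, with the product
$s\odot t=\Phi(st)$. As a map into this $C^*$-algebra, $\Phi$ has its own range
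in its multiplicative domain. It is therefore a $*$-homomorphism on the
$C^*$-algebra generated by the copy of $A$ in the 1-2 corner, and $\tau$ is
the 1-2 corner of this $*$-homomorphism.

\section{The ideal injective envelope}

The statement in this section concerns the injective envelope $W$ of the
Paulsen operator system of $A$, so we recall the standard facts about it
\cite{Ham,BP}. It is a unital injective $C^*$-algebra with a corner
decomposition
\[
W=\begin{bmatrix} I_{11}& I(A)\\ I(A)^*& I_{22}\end{bmatrix}.
\]
If $i:A\to I(A)$ is the canonical map, then $(I(A),i)$ is an injective
envelope of $A$, and the triple system generated by $i(A)$ is a triple
envelope. We take this as $\T(A)$, so that $\E(A)\subset I_{11}$. We also use
\cite[Corollary 1.3]{BP}: if $y\in I_{22}$ and $i(A)y=0$, then $y=0$. All of
this holds for any operator space.

The isometry $v$ below, and the way it is used, come from \cite{BK}. There it
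is obtained from two extensions of module maps and a representation theorem
for such maps. Here it comes from one weak$^*$ limit.

\begin{theorem}[{\cite[Theorem 2.4]{BK}}]\label{injective}
Let $A$ be an operator algebra with r.c.a.i., let $B=I_{11}$, and let
$j:A\to B$ be the completely isometric homomorphism of Theorem \ref{main}.
There is a projection $e\in B$ such that $(Be,j)$ is an injective envelope of
$A$, with associated diagonal corners $I_{11}'\cong B$ and $I_{22}'\cong eBe$.
If $A$ has a right identity $f$ of norm $1$, then $j(f)=e$.
\end{theorem}

\begin{proof}
Let $\{e_\alpha\}$ be a r.c.a.i., taken to be the constant net $f$ in the last
case. For $a\in A$, Theorem \ref{main} and Lemma \ref{induced} give
\[
i(a)i(e_\alpha)^*\to j(a),\qquad
j(a)i(e_\alpha)=\pi(a)\tau(e_\alpha)=i(ae_\alpha)\to i(a).
\]
So a weak$^*$ cluster point $u\in W^{**}$ of $\{i(e_\alpha)\}$ satisfies
$i(a)u^*=j(a)$ and $j(a)u=i(a)$. By injectivity there is a unital completely
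positive projection $P$ from $W^{**}$ onto $W$, and such a projection is a
$W$-bimodule map \cite[Theorem 3.18]{Pau}. Hence $v=P(u)$ lies in $I(A)$, and
\[
i(a)v^*=j(a),\qquad j(a)v=i(a)\qquad(a\in A).
\]
It follows that $i(A)(1-v^*v)=0$, so $v^*v$ is the identity of $I_{22}$. Then
$e=vv^*$ is a projection in $B$, and
\[
\begin{bmatrix} b& x\\ y^*& c\end{bmatrix}\longmapsto
\begin{bmatrix} b& xv^*\\ vy^*& vcv^*\end{bmatrix}
\quad\text{maps $W$ $*$-isomorphically onto}\quad
\begin{bmatrix} B& Be\\ eB& eBe\end{bmatrix}.
\]
This isomorphism preserves corners and carries $i(a)$ to $j(a)$, which proves
the assertions about $(Be,j)$. If $e_\alpha=f$, then $v=i(f)$ and
$j(f)=vv^*=e$.
\end{proof}

The condition $\|f\|=1$ is implicit in \cite{BK}, and it is necessary. The
first column of $M_2$ has the right identity $E_{11}+E_{21}$ of norm
$\sqrt2$, which no isometry takes to a projection.

\end{document}
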